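\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Odd squares and inducibility in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $H$ of vertices of the hypercube $Q_d$, the $d$-cube density $\lambda(H,d)$ is the largest limiting proportion of the sub-$d$-cubes of $Q_n$ that a set $S$ can meet in a copy of $H$. Goldwasser and Hansen determined it for an infinite family and, by three separate case analyses, for one further configuration in $Q_3$ and two in $Q_4$. We give a short, self-contained proof of these results. At any vertex of $Q_n$, join two directions if the square they span contains an odd number of vertices of $S$. This one graph replaces all three case analyses. Together with a theorem of Brown and Sidorenko, it also proves the conjecture of Goldwasser and Hansen on configurations defined by two parity conditions, for every $d\geq 3$.
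\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$ and $V_n=\{0,1\}^n$. The hypercube $Q_n$ has vertex set $V_n$ and an edge between any two vectors at Hamming distance $1$. For $v\in V_n$ and $D\subseteq[n]$, let $R(v,D)$ be the set of vectors that agree with $v$ outside $D$. If $\abs{D}=d$, this is a \emph{sub-$d$-cube}, and the elements of $D$ are its \emph{flip bits}. A sub-$2$-cube is a \emph{square}. For $A\subseteq[n]$ and $u\in V_n$ put $\wt_A(u)=\sum_{x\in A}u_x$.

A \emph{configuration} in $Q_d$ is a subset $H$ of $V_d$. Its \emph{exact copies} are its images under the automorphisms of $Q_d$, that is, under permuting the coordinates and complementing some of them. Given $S\subseteq V_n$, a sub-$d$-cube $R$ is \emph{good} for $H$ if $S\cap R$, read on the flip bits of $R$, is an exact copy of $H$. Let $g(H,d,n,S)$ be the proportion of sub-$d$-cubes that are good, and set
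\[
 \lambda(H,d,n)=\max_{S\subseteq V_n}g(H,d,n,S),\qquad
 \lambda(H,d)=\lim_{n\to\infty}\lambda(H,d,n).
\]
Averaging over sub-$(n-1)$-cubes shows that $\lambda(H,d,n)$ does not increase with $n$, so the limit exists. It is called the \emph{$d$-cube density} of $H$.

Goldwasser and Hansen introduced this parameter in \cite{GH1}. In \cite{GH2} they considered, for $1\leq i<d$, the configurations
\begin{align*}
 H(d,i)&=\{u\in V_d: u_1+\cdots+u_i\text{ is even}\},\\
 E(d,i)&=\{u\in V_d: u_1+\cdots+u_i\text{ and }u_{i+1}+\cdots+u_d\text{ are even}\}.
\end{align*}
Their main results are the densities in Table \ref{tab:main}, where $W_2$, $Y$ and $Z$ are their names for exact copies of $E(3,1)$, $E(4,2)$ and $E(4,1)$. Five more densities in $Q_3$ were later established with flag algebras by Bodn\'ar and Pikhurko \cite{BP1}, who report that Baber had also obtained them in unpublished work. Alon, Axenovich and Goldwasser \cite{AAG} studied the variant in which only $\abs{S\cap R}$ is prescribed.

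\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Configuration & Density & In \cite{GH2} & Here\\
\hline\hline
$H(d,i)$ & $\binom{d}{i}i^i(d-i)^{d-i}/d^d$ & Theorem 6.1 & Theorem \ref{thm:H}\\
\hline
$W_2=\{000,011\}$ & $3/4$ & Theorem 7.2 & Theorem \ref{thm:main}\\
\hline
$Y=\{0000,1100,0011,1111\}$ & $3/8$ & Theorem 8.1 & Theorem \ref{thm:main}\\
\hline
$Z=\{0000,1100,1010,0110\}$ & $1/2$ & Theorem 8.4 & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\medskip
\caption{The densities determined in \cite{GH2}.}
\label{tab:main}
\end{table}

Most of the work in \cite{GH2} goes into the upper bounds for $W_2$, $Y$ and $Z$, which are proved separately. Each proof counts the good subcubes through a vertex $v$, distinguishes $v\in S$ from $v\notin S$, and in the second case sorts the good subcubes into two or three types. For $W_2$ and $Y$ the types are then traded against each other in an optimization with further cases. All three proofs quote results on the inducibility of graphs.

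We prove everything in Table \ref{tab:main} from first principles, with no such cases. The constructions, and the plan of comparing good subcubes through $v$ with induced subgraphs of a graph on $[n]$, are those of \cite{GH2}. The closest antecedent of our argument is the proof for $Z$ there, which collects three types in one graph defined type by type. Our contribution is to define the graph by the parity of squares. This definition works at every vertex and for every $E(d,i)$.

Section \ref{sec:local} contains the lemma on odd squares, and Section \ref{sec:ind} proves the three graph inequalities we need. Sections \ref{sec:H} and \ref{sec:main} deduce the values in Table \ref{tab:main}. Section \ref{sec:E} determines the density of $E(d,i)$ for all $d\geq3$; it is the only place where a proof uses a quoted theorem. Section \ref{sec:open} mentions two open problems.

\section{Local $d$-cube density}\label{sec:local}

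Fix $S\subseteq V_n$. The \emph{local density} of $H$ at a vertex $v$ is the proportion of $d$-sets $D\subseteq[n]$ for which $R(v,D)$ is good. Every sub-$d$-cube has $2^d$ vertices, so $g(H,d,n,S)$ is the average of the local densities. For an upper bound it is therefore enough to bound the local density at an arbitrary vertex.

By the description of the automorphisms of $Q_d$, a sub-$d$-cube $R$ is good for $E(d,i)$ if and only if its flip bits can be split into sets $I$ and $J$, of sizes $i$ and $d-i$, so that
\begin{equation}\label{eq:good}
 S\cap R=\{u\in R:\ \wt_I(u)\equiv\alpha\text{ and }\wt_J(u)\equiv\beta\pmod 2\}
\end{equation}
for some $\alpha,\beta\in\{0,1\}$. The same holds for $H(d,i)$ with the condition on $\wt_J$ omitted.

For $v\in V_n$, let $G_v$ be the graph on $[n]$ in which
\[
 xy\text{ is an edge}\iff \abs{S\cap R(v,\{x,y\})}\text{ is odd}.
\]
This parity is the usual second discrete derivative, modulo $2$, of the indicator function of $S$.

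\begin{lem}\label{lem:odd}
If $R(v,D)$ is good for $E(d,i)$, then $D$ induces $K_{i,d-i}$ in $G_v$.
\end{lem}

\begin{proof}
Split $D$ into $I$ and $J$ as in \eqref{eq:good}, and consider the square $R(v,\{x,y\})$ for distinct $x,y\in D$. If $x\in I$ and $y\in J$, then $(\wt_I,\wt_J)$ takes each of its four values modulo $2$ once on the square. So exactly one vertex of the square is in $S$, and $xy$ is an edge. If $x$ and $y$ are in the same part, then flipping both changes neither parity. So the vertices of $S$ in the square come in opposite pairs, and $xy$ is not an edge.
\end{proof}

\section{Inducibility}\label{sec:ind}

For graphs $F$ and $G$ with $d$ and $n$ vertices, let $N(F,G)$ be the number of vertex sets of $G$ that induce a copy of $F$, and put $\rho(F,G)=N(F,G)/\binom nd$. The \emph{inducibility} of $F$, defined by Pippenger and Golumbic \cite{PG}, is
\[
 \ind(F)=\lim_{n\to\infty}\ \max_{\abs{V(G)}=n}\rho(F,G).
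\]
The following bounds are known \cite{PG,BS}, and we include proofs to keep the argument self-contained. The first is Goodman's count \cite{Goodman}. The other two count alternating $4$-cycles and disjoint pairs of an edge and a non-edge; see \cite{BGHKS,BP2} for such counts.

\begin{lem}\label{lem:graphs}
Every graph $G$ on $n$ vertices satisfies
\[
 N(K_{1,2},G)\leq\frac{n^3}{8},\qquad
 N(K_{2,2},G)\leq\frac{n^4}{64},\qquad
 N(K_{1,3},G)\leq\frac{n^4}{48}.
\]
Hence $\ind(K_{1,2})\leq\frac34$, $\ind(K_{2,2})\leq\frac38$ and $\ind(K_{1,3})\leq\frac12$.
\end{lem}

\begin{proof}
For distinct vertices $x,y$, let $a_{xy}$ be the number of vertices $z\notin\{x,y\}$ that are adjacent to $x$ but not to $y$. Counting the triples $(x,y,z)$ by $z$ gives
\[
 T:=\sum_{\{x,y\}}(a_{xy}+a_{yx})=\sum_z\deg(z)\bigl(n-1-\deg(z)\bigr)\leq\frac{n^3}{4}.
\]
An induced $K_{1,2}$ contains two of these triples, so $2N(K_{1,2},G)\leq T\leq n^3/4$.

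An induced $K_{2,2}$ through an edge $xy$ consists of $x$, $y$, a vertex counted by $a_{xy}$ and a vertex counted by $a_{yx}$. Since $a_{xy}+a_{yx}\leq n$,
\[
 4N(K_{2,2},G)\leq\sum_{\{x,y\}}a_{xy}a_{yx}
 \leq\sum_{\{x,y\}}\frac{(a_{xy}+a_{yx})^2}{4}\leq\frac n4\,T\leq\frac{n^4}{16}.
\]

The vertex set of an induced $K_{1,3}$ splits in three ways into an edge and a non-edge. So if $G$ has $e$ edges, then $3N(K_{1,3},G)\leq e\left(\binom n2-e\right)\leq n^4/16$.
\end{proof}

\section{An infinite family}\label{sec:H}

The family $H(d,i)$ needs only the parity of edges rather than squares. The proof is essentially that of \cite{GH2}.

\begin{theorem}\label{thm:H}
If $1\leq i<d$, then $\displaystyle\lambda(H(d,i),d)=\binom di\frac{i^i(d-i)^{d-i}}{d^d}$.
\end{theorem}

\begin{proof}
For the lower bound, take $A\subseteq[n]$ of size $\floor{in/d}$ and $S=\{u:\wt_A(u)\text{ is even}\}$. Every sub-$d$-cube with exactly $i$ flip bits in $A$ is good, and the proportion of these tends to the stated value.

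For the upper bound, take any $S$ and $v$. Let $P$ be the set of $x\in[n]$ for which $\abs{S\cap R(v,\{x\})}$ is odd, and let $p=\abs{P}$. If $R(v,D)$ is good, with $D$ split into $I$ and $J$ as in Section \ref{sec:local}, then $D\cap P=I$. So the number of good sub-$d$-cubes through $v$ is at most
\[
 \binom pi\binom{n-p}{d-i}\leq\frac{p^i(n-p)^{d-i}}{i!\,(d-i)!}
 \leq\frac{n^d}{d!}\binom di\frac{i^i(d-i)^{d-i}}{d^d},
\]
by the inequality of arithmetic and geometric means. Divide by $\binom nd$ and let $n\to\infty$.
\end{proof}

\section{Configurations in $Q_3$ and $Q_4$}\label{sec:main}

The three remaining configurations are covered by one pair of inequalities.

\begin{prop}\label{prop:both}
If $1\leq i<d\leq n$ and $0\leq m\leq n$, then
\[
 \rho(K_{i,d-i},K_{m,n-m})\leq\lambda(E(d,i),d,n)\leq\max_{\abs{V(G)}=n}\rho(K_{i,d-i},G).
\]
\end{prop}

\begin{proof}
For the lower bound, split $[n]$ into the parts $A$ and $B$ of $K_{m,n-m}$, and let $S$ consist of the vectors $u$ with $\wt_A(u)$ and $\wt_B(u)$ both even. If $D$ induces $K_{i,d-i}$, then $D\cap A$ and $D\cap B$ have sizes $i$ and $d-i$ in some order. So every sub-$d$-cube with flip bits $D$ satisfies \eqref{eq:good} and is good.

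For the upper bound, take any $S$ and $v$. By Lemma \ref{lem:odd}, the local density at $v$ is at most $\rho(K_{i,d-i},G_v)$.
\end{proof}

\begin{theorem}\label{thm:main}
$\displaystyle\lambda(W_2,3)=\frac34$, $\displaystyle\ \lambda(Y,4)=\frac38$ and $\displaystyle\ \lambda(Z,4)=\frac12$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:both} with $(d,i)=(3,1)$, $(4,2)$, $(4,1)$ and $m=\floor{n/2}$. As $n\to\infty$, the lower bounds tend to $2\binom31/2^3=\frac34$, $\binom42/2^4=\frac38$ and $2\binom41/2^4=\frac12$. Lemma \ref{lem:graphs} gives the matching upper bounds.
\end{proof}

This completes the proof of Table \ref{tab:main}. Each upper bound was proved at every vertex, in $S$ or not, so the local bounds of \cite{GH2} for these configurations follow as well.

\section{The family $E(d,i)$}\label{sec:E}

Goldwasser and Hansen conjectured that $\lambda(E(d,i),d)=\ind(K_{i,d-i})$ \cite[Conjecture 9.4]{GH2}. To prove this for $d\geq3$, we use the following result in place of Lemma \ref{lem:graphs}.

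\begin{theorem}[Brown and Sidorenko \cite{BS}; see also \cite{LPSS}]\label{thm:BS}
Let $s,t$ be positive integers with $st\geq2$, and let $n\geq s+t$. The maximum of $N(K_{s,t},G)$ over all graphs $G$ on $n$ vertices is attained by a complete bipartite graph.
\end{theorem}

\begin{theorem}\label{thm:E}
If $1\leq i<d$ and $n\geq d\geq3$, then
\[
 \lambda(E(d,i),d,n)=\max_{0\leq m\leq n}\rho(K_{i,d-i},K_{m,n-m}).
\]
Moreover, $\lambda(E(d,i),d)=\ind(K_{i,d-i})$.
\end{theorem}

\begin{proof}
Since $i(d-i)\geq2$, Theorem \ref{thm:BS} shows that the two bounds in Proposition \ref{prop:both} are equal for the best choice of $m$. The second assertion follows on letting $n\to\infty$.
\end{proof}

For example, $\lambda(E(5,1),5)$ and $\lambda(E(5,2),5)$ are the maxima of $5q(1-3q)$ and $10q^2$, where $q=x(1-x)$ and $0\leq x\leq1$. They equal $\frac5{12}$ and $\frac58$.

The hypothesis $d\geq3$ cannot be dropped. The configuration $E(2,1)$ is a single vertex of $Q_2$, whose density is at most $\frac{24}{35}$ by a computation of Baber (see \cite{BP1}), whereas $\ind(K_{1,1})=1$.

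\section{Open problems}\label{sec:open}

As far as we know, the density of $E(2,1)$ is still undetermined; the best known lower bound is $\frac23$ \cite{GH2,BP1}.

One can also split $[d]$ into $k\geq3$ nonempty blocks and require even weight on each. If odd squares are replaced by odd sub-$k$-cubes, the proof of Lemma \ref{lem:odd} bounds the density of this configuration by the inducibility of the complete $k$-partite $k$-uniform hypergraph whose parts are the blocks. For which block sizes is this bound attained?

\end{document}
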